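\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}_{\mathcal{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Shifted primes with restricted digits]{A short proof of S\'ark\"ozy's
theorem for shifted primes with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burgin's theorem that the numbers $p-1$, with $p$ a
prime with restricted digits, form a van der Corput set, and hence meet the
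difference set of every set of positive upper Banach density. His Dirichlet-type
and Vinogradov-type theorems are recovered in full. The main point is a minor arc
estimate which loses no logarithms, so that at an irrational frequency only
boundedly many Fourier coefficients have to be examined.
\end{abstract}

\keywords{Primes with restricted digits, circle method, van der Corput sets,
S\'ark\"ozy's theorem}

\maketitle
\tableofcontents

\section{Introduction}

Given a base $b$ and a set of digits $\cA\subset\{0,\dots,b-1\}$ containing $0$,
put
\[
  \cC_N:=\Big\{\sum_{j=0}^{N-1}a_jb^j: a_j\in\cA\Big\},\qquad
  \cC:=\bigcup_{N\geq1}\cC_N,
\]
and let $\PC$ be the set of primes in $\cC$. Thus $\cC_N=\cC\cap[0,b^N)$ has
$|\cA|^N$ elements, and $\cC$ is polynomially sparse as soon as one digit is
forbidden.

Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} investigated how such sets are
spread over residue classes. That they can contain infinitely many primes is due
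to Maynard \cite{May19,May22}, whose argument for large bases is surveyed by
Granville \cite{Gra}. Later work treats these primes in progressions to large
moduli (Nath \cite{Nath}), sums of three of them (Leng and Sawhney \cite{LS}),
and progressions inside them (Huang \cite{Huang}). Han, Rahimi and Yang
\cite{HRY} adapt Maynard's method to primes whose differences have restricted
digits.

Our subject is recurrence. By a theorem of S\'ark\"ozy \cite{Sar}, a set of
positive density has two elements differing by $p-1$ for some prime $p$. Kamae
and Mend\`es France \cite{KMF} strengthened this to the van der Corput property,
and Green \cite{Green} obtained both statements with a power saving. Burgin
\cite{Bur} showed that, for suitable $\cA$, both qualitative statements remain
true when $p$ is required to lie in $\PC$. His is the only earlier proof that we
know of, and the purpose of this paper is to give a simpler one.

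The difficulty lies in the sum of $\Lambda(n)e(n\theta)$ over $\cC_N$ for
irrational $\theta$. The usual dissection of the circle leaves a power of $N$
major arcs, whereas the normalized Fourier transform of $\cC_N$ at an irrational
point tends to zero with, in general, no rate. Burgin overcomes this by evaluating
the major arcs uniformly in $\theta$. He counts large Fourier coefficients, proves
an approximate inversion formula, deduces a local approximant, and shows that few
denominators in the approximant can matter.

We need none of these four steps. We show instead that the frequencies outside
the major arcs of height $Q$ contribute $O(Q^{-\delta})$, \emph{uniformly in $N$}
(Proposition \ref{prop:minor}). One may then hold $Q$ fixed as $N\to\infty$, and
decay without a rate is enough. There are two further savings. A single count of
digit strings (Lemma \ref{lem:digits}) replaces the chain of $L^1$, large sieve
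and hybrid estimates in \cite{May22,Bur}. And in progressions we subtract the
expected periodic density at the outset, so that there is no main term to compute.

Much of the framework is Maynard's \cite{May22}: the discrete circle method, the
digit-by-digit majorant, the use of leading and trailing digits in the hybrid
estimate, and the division of the major arcs according to whether the denominator
divides a power of $b$. The route from the two distribution theorems to recurrence
is that of \cite{KMF}, as in \cite{Bur}. We prove everything that we use from these
sources. The only substantial results quoted are Vinogradov's estimate and the
Siegel--Walfisz theorem, neither of which involves digits.

\subsection{Standing conditions}\label{subsec:standing}
The hypotheses are those of \cite{Bur}. For a fixed $\epsilon>0$ and a base $b$
that is large in terms of $\epsilon$, we assume throughout that
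\begin{enumerate}
  \item the digits $0$ and $1$ belong to $\cA$;
  \item $\cA$ is made up of $k$ disjoint intervals of integers;
  \item $|\cA|\geq kb^{4/5+\epsilon}$.
\end{enumerate}
Define $\alpha>0$ by
\begin{equation}\label{eq:alpha}
  b^{\alpha}=2+\frac{kb\log b}{|\cA|}.
\end{equation}
The right side is at most $2+b^{1/5-\epsilon}\log b$, so $\alpha<1/5$ for large
$b$. This is our only requirement on the size of $b$, and the same inequality is
required in \cite{Bur}. We fix once and for all exponents with
\[
  2\alpha<\gamma<\beta<\tfrac25,\qquad \delta:=\beta-\gamma .
\]

\subsection{The main results}
The following two theorems are due to Burgin. He states the first for fixed $m$;
the uniformity in $m$ comes at no extra cost.

\begin{theorem}\label{thm:dirichlet}
Let $m\geq1$ and $t$ be integers. Factor $m=uv$, where $(v,b)=1$ and $u\mid b^L$
for some $L\geq1$, and set
\[
  \kappa_{m,t}:=\frac{b\,\one_{(t,v)=1}}{\phi(bv)}\cdot
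  \frac{\#\{n\in\cC_L: n\equiv t\md u,\ (n,b)=1\}}{|\cA|^L}.
\]
This number does not depend on the choice of $L$. For every $K>0$, uniformly for
$m\leq N^K$,
\[
  \sum_{\substack{n\in\cC_N\\ n\equiv t\md m}}\Lambda(n)
  =\kappa_{m,t}|\cA|^N+O_K\big(|\cA|^NN^{-K}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:vinogradov}
If $\theta$ is irrational, then as $N\to\infty$,
\[
  \sum_{n\in\cC_N}\Lambda(n)e(n\theta)=o\big(|\cA|^N\big).
\]
\end{theorem}

\subsection{The S\'ark\"ozy-type theorem}
One calls $S\subset\N$ a \emph{van der Corput set} if a real sequence $(x_n)$ must
be uniformly distributed modulo $1$ once all the sequences $(x_{n+h}-x_n)_n$ with
$h\in S$ are. The principal result of \cite{Bur} is the following.

\begin{theorem}\label{thm:main}
Every $A\subset\N$ of positive upper Banach density has elements $a_1,a_2$ with
$a_2-a_1=p-1$ for some $p\in\PC$. Moreover, $\PC-1$ is a van der Corput set.
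\end{theorem}

In \S\ref{sec:vdc} we deduce this from Theorems \ref{thm:dirichlet} and
\ref{thm:vinogradov}. Those are proved in \S\ref{sec:proofs}, using the estimates
of \S\ref{sec:fourier}.

\subsection{Notation}
Let $\T=\mathbb{R}/\Z$, $e(y)=e^{2\pi iy}$, $\|y\|=\min_{n\in\Z}|y-n|$ and
$\Lambda(0)=0$. We always write $X=b^N$, and $\Gamma=X^{-1}\Z/\Z\subset\T$. For a
function $f$ on the nonnegative integers, set
\[
  \widehat f(x):=\frac1X\sum_{0\leq n<X}f(n)e(-nx).
\]
For the digits we use the averages
\[
  g(y):=\frac1{|\cA|}\sum_{a\in\cA}e(ay),\qquad
  F_N(y):=\frac1{|\cA|^N}\sum_{n\in\cC_N}e(ny)=\prod_{j=0}^{N-1}g(b^jy).
\]
In particular $F_{I+J}(y)=F_I(y)F_J(b^Iy)$, and $|F_N(y)|\leq1$ is nonincreasing
in $N$. Implied constants may depend on $b,\cA,\beta,\gamma$, and on other
parameters only when these appear as subscripts.

\section{The van der Corput Property}\label{sec:vdc}

In this section we assume Theorems \ref{thm:dirichlet} and \ref{thm:vinogradov}.
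The argument is the standard spectral one, going back to \cite{KMF}.

\begin{lemma}\label{lem:atom}
Let $\sigma$ be a finite positive Borel measure on $\T$ such that
$\int e((p-1)\theta)\,d\sigma(\theta)=0$ for all $p\in\PC$. Then
$\sigma(\{0\})=0$.
\end{lemma}

\begin{proof}
Fix $m$, put $G_m=m^{-1}\Z/\Z$, and let
\[
  P_N(\theta):=\frac1{|\cA|^N}
  \sum_{\substack{p\in\PC,\ p<X\\ p\equiv1\md m}}(\log p)\,e((p-1)\theta).
\]
The proper prime powers below $X$ have total $\Lambda$-weight
$O(X^{1/2}N^2)=o(|\cA|^N)$. So Theorem \ref{thm:dirichlet} gives
$P_N(0)\to\kappa_{m,1}$, which is positive because $n=1$ is counted in its
definition. Likewise, on detecting the congruence by additive characters, Theorem
\ref{thm:vinogradov} at the points $\theta+c/m$ gives $P_N(\theta)\to0$ for
irrational $\theta$.

Now $\int P_N\,d\sigma=0$, while $P_N=P_N(0)$ on $G_m$ and $|P_N|\leq P_N(0)$
everywhere. By dominated convergence on the irrationals,
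\[
  P_N(0)\,\sigma(G_m)\leq P_N(0)\,\sigma\big((\Q/\Z)\setminus G_m\big)+o(1).
\]
Hence $\sigma(\{0\})\leq\sigma((\Q/\Z)\setminus G_m)$. As $m$ runs through the
factorials, the sets on the right decrease to the empty set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_n$ be complex numbers with $|z_n|\leq1$, and let $I_r\subset\N$ be
intervals with $|I_r|\to\infty$. We claim that if
$\sum_{n\in I_r}z_{n+h}\overline{z_n}=o(|I_r|)$ for each $h\in\PC-1$, then
$\sum_{n\in I_r}z_n=o(|I_r|)$.

Suppose not. After passing to a subsequence, $|\sum_{n\in I_r}z_n|\geq c|I_r|$ for
some $c>0$, and the measures
\[
  d\sigma_r:=\frac1{|I_r|}\Big|\sum_{n\in I_r}z_ne(-n\theta)\Big|^2d\theta,
\]
which have mass at most $1$, converge weakly to a measure $\sigma$. Since
\[
  \int e(h\theta)\,d\sigma_r
  =\frac1{|I_r|}\sum_{n\in I_r}z_{n+h}\overline{z_n}+O\Big(\frac h{|I_r|}\Big),
\]
Lemma \ref{lem:atom} applies to $\sigma$. But on the arc
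$|\theta|\leq c/(4\pi|I_r|)$ the sum defining $\sigma_r$ has modulus at least
$c|I_r|/2$, so this arc has $\sigma_r$-mass at least $c^3/(8\pi)$. The arcs shrink
to $0$, so $\sigma(\{0\})\geq c^3/(8\pi)$. This contradiction proves the claim.

If $A-A$ misses $\PC-1$, the claim with $z_n=\one_A(n)$ shows that $A$ has upper
Banach density zero. The van der Corput property follows from Weyl's criterion, on
taking $I_r=\{1,\dots,r\}$ and $z_n=e(\ell x_n)$ for each integer $\ell\neq0$.
\end{proof}

\section{Fourier Estimates}\label{sec:fourier}

All our estimates are expressed through one quantity, the \emph{height}
\[
  H(x):=\min_{q\in\N}\max\big(q,\,X\|qx\|\big)\qquad(x\in\T).
\]
Parameters of this kind are customary in the circle method; see for instance
\cite{MPR}. By Dirichlet's approximation theorem, for each real $R\geq1$ there is
a reduced fraction $a/q$ with $q\leq R$ and $|qx-a|<1/R$. Thus
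$1\leq H(x)\leq X^{1/2}$. For each $x$ we fix a minimizing $q$ and an integer $a$
nearest to $qx$, and write
\begin{equation}\label{eq:rep}
  x=\frac aq+\frac\eta X,\qquad H(x)=q\max(1,|\eta|).
\end{equation}
Here $(a,q)=1$, since cancelling a common factor would lower the minimum. From now
on $a,q,\eta$ are attached to $x$ in this way.

\subsection{The Primes}
We quote two classical theorems. \emph{Vinogradov's estimate}
(\cite[Chapter 25]{Dav} or \cite[Theorem 13.6]{IK}) says that if $(a',q')=1$ and
$|x-a'/q'|\leq(q')^{-2}$, then
\begin{equation}\label{eq:vin}
  \widehat\Lambda(x)\ll N^4\big((q')^{-1/2}+X^{-1/5}+(q'/X)^{1/2}\big).
\end{equation}
The \emph{Siegel--Walfisz theorem} \cite[Corollary 5.29]{IK} says that for every
$B>0$, uniformly in $\ell\in\N$, $c\in\Z$ and $0\leq y\leq X$,
\begin{equation}\label{eq:sw}
  \sum_{\substack{0\leq n<y\\ n\equiv c\md\ell}}\Lambda(n)
  =\frac{\one_{(c,\ell)=1}}{\phi(\ell)}\,y+O_B(XN^{-B}).
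\end{equation}
(When $(c,\ell)>1$ the class contains powers of at most one prime, and this is
trivial.)

Combining the two removes the factor $N^4$ from \eqref{eq:vin}, at a small cost in
the exponent. This is a familiar device. Much sharper log-free bounds are known
\cite{Sri}, but we have no need of them.

\begin{lemma}[Log-free bound]\label{lem:primes}
For all $x\in\T$ we have $\widehat\Lambda(x)\ll H(x)^{-\beta}$.
\end{lemma}

\begin{proof}
Write $H=H(x)$. Dirichlet's theorem gives a reduced fraction $a'/q'$ with
$q'\leq X/H$ and $|q'x-a'|<H/X\leq 1/q'$. The definition of $H$ then forces
$q'\geq H$. By \eqref{eq:vin} and $X\geq H^2$,
\[
  \widehat\Lambda(x)\ll N^4\big(H^{-1/2}+X^{-1/5}\big)\ll N^4H^{-2/5}.
\]
This suffices when $H\geq N^D$, where $D:=4/(\frac25-\beta)$.

When $H<N^D$, use \eqref{eq:rep}, split the sum into classes modulo $q$, and apply
\eqref{eq:sw} with $B=2D$ and partial summation. This gives
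\[
  \widehat\Lambda(x)=\frac{\mu(q)}{\phi(q)}\int_0^1e(-\eta y)\,dy
  +O\big(q(1+|\eta|)N^{-2D}\big).
\]
The error is $O(H^{-1})$. The main term is $O(H^{-1/2})$, because
$\phi(q)\gg q^{1/2}$ and the integral has modulus at most $1/\max(1,|\eta|)$.
\end{proof}

\subsection{The Digits}
The next lemma is a summed form of Maynard's hybrid estimate
\cite[Lemma 5.3]{May22}. Its proof rests on the fact that a grid point of small
height is almost determined by a few digits at each end.

\begin{lemma}[Weighted $L^1$ bound]\label{lem:digits}
Uniformly in $N$ and $\theta\in\T$,
\[
  \sum_{x\in\Gamma}\frac{|F_N(\theta+x)|}{H(x)^{\gamma}}\ll1 .
\]
\end{lemma}

\begin{proof}
For $0\leq d<b$, let $w(d)\leq1$ be the maximum of $|g|$ on $[d/b,(d+1)/b]$.
Summing $k$ geometric series gives $|g(y)|\leq k/(2|\cA|\,\|y\|)$, and
$\|y\|\geq\min(d,b-1-d)/b$ on this interval. Bounding $w(0)$ and $w(b-1)$ by $1$,
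we obtain from \eqref{eq:alpha} that
\begin{equation}\label{eq:w}
  \sum_{d=0}^{b-1}w(d)\leq2+\frac{kb}{|\cA|}\sum_{1\leq d\leq(b-1)/2}\frac1d
  \leq b^\alpha .
\end{equation}
For $x\in\Gamma$, let $d_1,\dots,d_N$ be the first $N$ base $b$ digits of the
fractional part of $\theta+x$. They spell out the residue of the integer
$\lfloor X\theta\rfloor+Xx$ modulo $X$, and the product formula gives
\begin{equation}\label{eq:majorant}
  |F_N(\theta+x)|\leq w(d_1)\cdots w(d_N).
\end{equation}

Partition $\Gamma$ into the sets
\[
  \Gamma_{i,j}:=\{x\in\Gamma: b^i\leq q<b^{i+1},\
  b^j\leq\max(1,|\eta|)<b^{j+1}\}\qquad(i,j\geq0).
\]
On $\Gamma_{i,j}$ we have $b^{i+j}\leq H(x)\leq X^{1/2}$, so we may assume
$2i+j\leq N$. We claim that \emph{only $O(1)$ points of $\Gamma_{i,j}$ have
prescribed values for the first $2i$ and the last $j$ of the digits
$d_1,\dots,d_N$.}

Indeed, the first $2i$ digits confine $x$ to an arc of length $b^{-2i}$. Since
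$|\eta|/X<b^{j+1-N}\leq b^{1-2i}$, they confine $a/q$ to an arc of length at most
$(2b+1)b^{-2i}$. Distinct fractions with denominators below $b^{i+1}$ are at least
$b^{-2i-2}$ apart, so there are $O(1)$ choices for $a/q$ modulo $1$. Given $a/q$,
the integer $Xx=Xa/q+\eta$ lies in an interval of length $2b^{j+1}$, and the last
$j$ digits determine it modulo $b^j$. This leaves $O(1)$ choices for $x$, as
claimed.

Keep only these $2i+j$ factors in \eqref{eq:majorant}. The claim and \eqref{eq:w}
give
\[
  \sum_{x\in\Gamma_{i,j}}|F_N(\theta+x)|
  \ll\Big(\sum_{d=0}^{b-1}w(d)\Big)^{2i+j}\leq b^{2\alpha(i+j)}.
\]
So the sum in the lemma is $\ll\sum_{i,j\geq0}b^{(2\alpha-\gamma)(i+j)}\ll1$.
\end{proof}

We also need pointwise decay. Part (i) below appears in \cite{Bur}, and part (ii)
is a version of \cite[Lemma 5.4]{May22}.

\begin{lemma}[Pointwise decay]\label{lem:decay}
There is a constant $\rho\in(0,1)$ such that the following hold.
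\begin{enumerate}
  \item[(i)] If $y$ is irrational, then $F_J(y)\to0$ as $J\to\infty$.
  \item[(ii)] If $J\in\N$, $H(x)\leq b^J\leq\frac12X^{1/2}$, and $q\nmid X$ in
  \eqref{eq:rep}, then $|F_N(x)|\leq\rho^{\lfloor N/(2J)\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $0,1\in\cA$, we have $|g(y)|\leq(|\cA|-2+|1+e(y)|)/|\cA|$. Hence there is
$\rho\in(0,1)$ with $|g(y)|\leq\rho$ whenever $\|y\|\geq1/(2b)$. If instead
$\|y\|<1/(2b)$, then $\|by\|=b\|y\|$. So when $\|y\|\geq1/(2b^J)$, some
$0\leq j<J$ has $\|b^jy\|\geq1/(2b)$. Therefore
\begin{equation}\label{eq:block}
  \|y\|\geq\frac1{2b^J}\quad\Longrightarrow\quad|F_J(y)|\leq\rho .
\end{equation}

For (i), note that $\|b^Iy\|>0$ for every $I$. By \eqref{eq:block}, each $I$
admits a $J$ with $|F_{I+J}(y)|\leq\rho|F_I(y)|$, so the nonincreasing sequence
$|F_I(y)|$ tends to zero.

For (ii), let $0\leq I\leq N/2$. Then $b^Ia/q\notin\Z$, and
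$q|\eta|\leq\frac12X^{1/2}$, so
\[
  \|b^Ix\|\geq\frac1q-\frac{|\eta|}{X^{1/2}}\geq\frac1{2q}\geq\frac1{2b^J}.
\]
Now apply \eqref{eq:block} to the factors $F_J(b^{rJ}x)$ of $F_N(x)$, for
$0\leq r<\lfloor N/(2J)\rfloor$.
\end{proof}

\subsection{The Minor Arcs}

\begin{proposition}\label{prop:minor}
Suppose that $|\widehat f(x)|\leq MH(x)^{-\beta}$ for all $x\in\Gamma$. Then for
all $\theta\in\T$ and $Q\geq1$,
\[
  \frac1{|\cA|^N}\Big|\sum_{n\in\cC_N}f(n)e(n\theta)\Big|
  \ll MQ^{-\delta}+Q^2\max_{\substack{x\in\Gamma\\ H(x)\leq Q}}
  \big|\widehat f(x)F_N(\theta+x)\big| .
\]
\end{proposition}

\begin{proof}
Since $f(n)=\sum_{x\in\Gamma}\widehat f(x)e(nx)$ for $0\leq n<X$, the left side
equals $|\sum_{x\in\Gamma}\widehat f(x)F_N(\theta+x)|$. If $H(x)>Q$, then
$|\widehat f(x)|\leq MQ^{-\delta}H(x)^{-\gamma}$, so these terms contribute
$O(MQ^{-\delta})$ by Lemma \ref{lem:digits}. By \eqref{eq:rep}, the number of
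other terms is at most $\sum_{q\leq Q}q(2Q/q+1)\leq3Q^2$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dirichlet}}
Define
\[
  \nu(n):=\frac{b}{\phi(bv)}\,\one_{(t,v)=1}\,\one_{n\equiv t\md u}\,
  \one_{(n,b)=1},\qquad
  f(n):=\Lambda(n)\one_{n\equiv t\md m}-\nu(n).
\]
By definition, $\kappa_{m,t}$ is the mean of $\nu$ on $\cC_L$. As $\nu(n)$ depends
only on the last $L$ digits of $n$, its mean on $\cC_{L'}$ is the same for all
$L'\geq L$. So $\kappa_{m,t}$ is independent of $L$.

Since $0\leq\nu\leq b$, we may assume that $N$ is large in terms of $K$. Then
$bu\mid X$, because each prime occurs in $u$ with exponent at most $K\log_2N$. In
particular $\nu$ has mean $\kappa_{m,t}$ on $\cC_N$, and we must show that the mean
of $f$ on $\cC_N$ is $O_K(N^{-K})$.

We first check that $f$ satisfies the hypothesis of Proposition \ref{prop:minor}
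with $M\ll m$. We have
\[
  \widehat f(x)=\frac1m\sum_{c=1}^{m}e(ct/m)\,\widehat\Lambda(x+c/m)-\widehat\nu(x).
\]
Multiplying a denominator by $m$ shows that $H(x)\leq mH(x+c/m)$, so the first term
is $O(mH(x)^{-\beta})$ by Lemma \ref{lem:primes}. The function $\nu$ has period
$bu$, which divides $X$. Hence for $x\in\Gamma$ either $\widehat\nu(x)=0$, or
$\|bux\|=0$ and so $H(x)\leq bm$. In both cases
$\widehat\nu(x)\ll mH(x)^{-\beta}$.

Apply the proposition with $\theta=0$ and $Q=N^{2K/\delta}$, so that
$MQ^{-\delta}\ll N^{-K}$. It remains to show that for every $B>0$,
\begin{equation}\label{eq:goal}
  \widehat f(x)F_N(x)\ll_{B,K}N^{-B}\qquad(x\in\Gamma,\ H(x)\leq Q).
\end{equation}
If $q\nmid X$, this follows from $\widehat f(x)\ll N^K$ and Lemma
\ref{lem:decay}(ii) with $J=\lceil\log_bQ\rceil\ll_K\log N$.

If $q\mid X$, put $\ell=buq$. This has the same prime factors as $b$, so
$(\ell,v)=1$ and $\phi(\ell v)=\ell\phi(bv)/b$. For any $c$, the congruences
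$n\equiv c\md\ell$ and $n\equiv t\md m$ are compatible exactly when
$c\equiv t\md u$. They then define a single class modulo $\ell v$, which is reduced
exactly when $(c,b)=(t,v)=1$. So in all cases \eqref{eq:sw} gives
\[
  \sum_{\substack{0\leq n<y\\ n\equiv c\md\ell}}\Lambda(n)\one_{n\equiv t\md m}
  =\frac{\nu(c)}{\ell}\,y+O_B(XN^{-B})\qquad(0\leq y\leq X).
\]
The corresponding sum of $\nu(n)$ is $\nu(c)y/\ell+O(1)$. Thus the partial sums of
$f$ in each class modulo $\ell$ are $O_B(XN^{-B})$. Since $e(-na/q)$ is constant on
each class, partial summation yields
\[
  \widehat f(x)\ll_B\ell(1+|\eta|)N^{-B}\ll mQN^{-B}.
\]
As $B$ is arbitrary and $|F_N|\leq1$, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:vinogradov}}
Fix $Q,J\in\N$. If $N\geq J$ and $H(x)\leq Q$, then $q\leq Q$ and $|\eta|\leq Q$
in \eqref{eq:rep}. Since $|F_J'|\leq2\pi b^J$,
\[
  |F_N(\theta+x)|\leq|F_J(\theta+x)|\leq|F_J(\theta+a/q)|+2\pi b^JQ/X .
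\]
By Lemma \ref{lem:primes}, Proposition \ref{prop:minor} applies to $f=\Lambda$ with
$M\ll1$, and also $\widehat\Lambda\ll1$. Therefore
\[
  \limsup_{N\to\infty}\frac1{|\cA|^N}\Big|\sum_{n\in\cC_N}\Lambda(n)e(n\theta)\Big|
  \ll Q^{-\delta}+Q^2\max_{0\leq a<q\leq Q}|F_J(\theta+a/q)| .
\]
The maximum involves finitely many irrational points, so it tends to zero as
$J\to\infty$, by Lemma \ref{lem:decay}(i). Letting $J\to\infty$ and then
$Q\to\infty$ completes the proof. \qed

\begin{thebibliography}{MPR26}

\bibitem[Bur25]{Bur}
A.~Burgin, \emph{S\'ark\"ozy's theorem for shifted primes with restricted digits},
arXiv:2510.13076.

\bibitem[Dav00]{Dav}
H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in
Mathematics 74, Springer, 2000.

\bibitem[EMS98]{EMS}
P.~Erd\H{o}s, C.~Mauduit and A.~S\'ark\"ozy, \emph{On arithmetic properties of
integers with missing digits. I. Distribution in residue classes}, J. Number Theory
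\textbf{70} (1998), 99--120.

\bibitem[Gra23]{Gra}
A.~Granville, \emph{Missing digits, and good approximations}, arXiv:2308.03126.

\bibitem[Gre24]{Green}
B.~Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc.
\textbf{37} (2024), 1121--1201.

\bibitem[HRY26]{HRY}
R.~Han, Y.~Rahimi and F.~Yang, \emph{Primes with restricted-digit differences},
arXiv:2609.05810.

\bibitem[Hua26]{Huang}
C.~Huang, \emph{Arithmetic progressions in primes with restricted digits},
arXiv:2612.23688.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc.
Colloquium Publications 53, 2004.

\bibitem[KM78]{KMF}
T.~Kamae and M.~Mend\`es France, \emph{Van der Corput's difference theorem}, Israel
J. Math. \textbf{31} (1978), 335--342.

\bibitem[LS25]{LS}
J.~Leng and M.~Sawhney, \emph{Vinogradov's theorem for primes with restricted
digits}, Int. Math. Res. Not. (2025), no.~3, rnae294.

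\bibitem[May19]{May19}
J.~Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217}
(2019), 127--218.

\bibitem[May22]{May22}
J.~Maynard, \emph{Primes and polynomials with restricted digits}, Int. Math. Res.
Not. (2022), no.~14, 10626--10648.

\bibitem[MPR26]{MPR}
J.~Maynard, M.~Pandey and M.~Radziwi{\l}{\l}, \emph{Exponential sums over primes},
arXiv:2608.14777.

\bibitem[Nat24]{Nath}
K.~Nath, \emph{Primes with a missing digit: distribution in arithmetic progressions
and an application in sieve theory}, J. Lond. Math. Soc. (2) \textbf{109} (2024),
e12837.

\bibitem[S\'ar78]{Sar}
A.~S\'ark\"ozy, \emph{On difference sets of sequences of integers. III}, Acta Math.
Acad. Sci. Hungar. \textbf{31} (1978), 355--386.

\bibitem[Sri25]{Sri}
P.~Srivastav, \emph{Log-free bounds on exponential sums over primes},
arXiv:2505.07803.

\end{thebibliography}

\end{document}
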